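# An elementary proof of the Ponce–Tahzibi theorems on the centre Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponce and Tahzibi showed that a volume preserving partially hyperbolic diffeomorphism of $\mathbb T^3$ can have positive or zero centre exponent almost everywhere, although its linear part is Anosov with contracting centre. We prove both results from one explicit Hénon-like formula. The proof uses no perturbation lemma, no ergodicity theorem and no classification of centre foliations.

## 1. Introduction

A diffeomorphism $g$ is *absolutely partially hyperbolic* if it has a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ such that, for some Riemannian metric and constants $\alpha<1<\beta$,
$$|Dg\,v^s|<\alpha<|Dg\,v^c|<\beta<|Dg\,v^u|$$
for all unit vectors $v^*\in E^*$. Its *centre exponent* is
$$\lambda^c_g(p)=\liminf_{n\to\infty}\tfrac1n\log\|Dg^n|_{E^c(p)}\|.$$
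If $g$ preserves the volume $m$, this is a limit almost everywhere.

**Theorem.** *There is an arc $(f_t)_{0\le t\le 24/25}$ of real-analytic volume preserving diffeomorphisms of $\mathbb T^3$, starting at a linear Anosov automorphism $A=f_0$ with eigenvalues $0<\lambda_s<\lambda_c<1<\lambda_u$, with the following properties.*

1. *Every diffeomorphism $g$ in a $C^1$ neighbourhood of $f_{24/25}$ is absolutely partially hyperbolic, has linear part $A$, and satisfies $\lambda^c_g>0$ almost everywhere.*
2. *For some $t$, the map $f_t$ is absolutely partially hyperbolic, has zero centre exponent almost everywhere, and has a centre foliation with no compact leaf.*

Part 1, restricted to volume preserving $g$, is Theorem 1.1 of Ponce and Tahzibi [PT]. Part 2 is their Theorem 1.2.

**Previous work.** The proof in [PT] applies the local perturbation of Baraviera and Bonatti [BB], with quantitative estimates, to automorphisms with a large spectral gap. This controls the integral of the exponent. To pass from the integral to almost every point, it uses the theorem of Hammerlindl and Ures [HU], which rests on the theory of accessibility and ergodicity. The statement on leaves uses dynamical coherence [BBI] and Hammerlindl's leaf conjugacy [H].

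Gan and Shi [GS] later proved that every $C^{1+\alpha}$ volume preserving partially hyperbolic diffeomorphism of $\mathbb T^3$ homotopic to an Anosov automorphism is ergodic. This can replace [HU], but it leaves the construction unchanged. Related flexibility results for exponents are in [BKR] and [CS]. I know of no simpler proof in the literature.

**What is new.** The contribution is the proof, in which each of these ingredients is replaced by a direct argument.

| Ingredient of [PT] | Replacement |
|---|---|
| Local perturbation, return times, cone estimates | Formula (2) and Lemma 1 |
| [HU], for part 1 | A change of variables along curves (Lemma 2) |
| [HU], for part 2 | An elementary zero–one law (Lemma 3) |
| [BBI] and [H] | A scalar differential equation (§4.1) |

We quote only two facts from dynamics. One is Birkhoff's ergodic theorem. The other is that absolute partial hyperbolicity is $C^1$ open and the splitting depends continuously on the map [Pe].

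The proof also gives slightly more than [PT]. The maps are explicit and analytic, and part 1 covers diffeomorphisms that are only $C^1$ or do not preserve volume.

**Credit for ideas.** From [PT] we keep the large spectral gap, the invariant centre-unstable planes and the intermediate value argument. Global shears were used to move exponents in [SW] and [CS]. Lemma 2 is in the spirit of the estimates along unstable curves in [BV]. Lemma 3 is a Hopf argument in the spirit of [BDP], and its Step 2 is the mechanism of [PS]. The uniqueness argument in §4.1 follows [Br].

## 2. The maps

Let $k$ be a large integer and
$$Q(X)=X^3-4kX^2+3kX-1 .$$
Since $Q(0)<0<Q(1/2)$ and $Q(1)<0$, the roots satisfy $0<\lambda_s<\frac12<\lambda_c<1<\lambda_u$. Put $a=\lambda_c+\lambda_u$ and $b=\lambda_c\lambda_u=1/\lambda_s$. Then
$$a+\frac1b=4k,\qquad b+\frac ab=3k. \tag{1}$$
As $b>2$, these equations give $b>k$, and hence $a=4k+O(1)$ and $b=3k+O(1)$.

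Let $h_t(y)=y-\frac t{2\pi}\sin2\pi y$, and define $F_t:\mathbb R^3\to\mathbb R^3$ by
$$F_t(x,y,z)=\Big(y,\ \ a\,h_t(y)-bx+z,\ \ \frac zb\Big). \tag{2}$$
This is a diffeomorphism with Jacobian $1$ and inverse
$$F_t^{-1}(x,y,z)=\Big(\frac{a\,h_t(x)-y}b+z,\ \ x,\ \ bz\Big). \tag{3}$$

Put $w=ay-bx+z$, and let $\Gamma$ be the lattice on which $x,y,w$ are integers. By (1), the linear map $F_0$ acts in these coordinates as
$$(x,y,w)\mapsto(y,\ w,\ x-3ky+4kw).$$
It therefore induces an automorphism $A$ of $\mathbb T^3=\mathbb R^3/\Gamma$ with characteristic polynomial $Q$. Since $F_t-F_0$ is $\Gamma$-periodic, $F_t$ induces a volume preserving diffeomorphism $f_t$, isotopic to $f_0=A$.

We keep the coordinates $(x,y,z)$ and their Euclidean metric. The cube $[0,1)^3$ is a fundamental domain for $\Gamma$, and $x,y$ are well defined modulo $1$ on the torus.

From now on $t\in[\frac45,\frac{24}{25}]$, and we often omit the index $t$. The symbols $O(\cdot)$ and $o(1)$ refer to $k\to\infty$, uniformly in $t$ and in the point. Set
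$$\rho_t(y)=h_t'(y)=1-t\cos2\pi y\in[\tfrac1{25},2],\qquad \varphi_t(y)=\log\frac3{4\rho_t(y)} .$$
Write $t=2c/(1+c^2)$ with $c\in[\frac12,\frac34]$. Then $\rho_t=|1-ce^{2\pi iy}|^2/(1+c^2)$, and $\log|1-ce^{2\pi iy}|$ has mean zero. So $\int_0^1\varphi_t=\log\frac{3(1+c^2)}4$. In particular,
$$\int_0^1\varphi_{4/5}=\log\frac{15}{16}<0,\qquad \int_0^1\varphi_{24/25}=\log\frac{75}{64}>\frac1{10}. \tag{4}$$
This change of sign drives the proof, because $\varphi_t$ is almost exactly the logarithm of the centre derivative.

**Lemma 1.** *For large $k$, the map $f=f_t$ is absolutely partially hyperbolic. Its centre bundle is spanned by a field $(1,r,0)$, where $r=r_t(p)\in[\frac13,20]$ is continuous in $(t,p)$, and*
$$Df\,(1,r,0)=r\cdot(1,r\circ f,0),\qquad \log r=\varphi_t(y)+O(1/k).$$

*Proof.* We have
$$Df=\begin{pmatrix}0&1&0\\-b&a\rho(y)&1\\0&0&1/b\end{pmatrix}.$$
Let $B$ be the upper left $2\times2$ block. By (3), $\|B^{-1}\|=O(1)$. The line fields spanned by $(u,1,0)$, $(1,r,0)$ and $(\xi,1)$, where $\xi$ takes values in $\mathbb R^2$, are invariant if
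$$u=\frac1{a\rho-bu}\circ f^{-1},\qquad r=\frac b{a\rho-r\circ f},\qquad \xi=\frac{B^{-1}(\xi\circ f)+(1,0)}b .$$
Recall that $a\rho\ge a/25$ and $b/a\to3/4$. For large $k$, the three right-hand sides therefore map the respective balls $|u|\le\frac1{50}$, $|r|\le20$, $|\xi|\le1$ of continuous functions on $\mathbb T^3$ into themselves, with Lipschitz constant $O(1/k)$. Their fixed points depend continuously on $t$, and the equations give
$$u=O(1/k),\qquad r=\frac3{4\rho}+O(1/k),\qquad \xi=O(1/k).$$
So the three fields are independent and have lengths between $1$ and $21$. The derivative multiplies them by $a\rho-bu\ge a/50$, by $r\in[\frac13,20]$ and by $1/b$, respectively. For large $k$ this is absolute partial hyperbolicity. ∎

## 3. Positive exponent

Call a $C^1$ curve *steep* if it can be parametrized by $y$, with $|dx/dy|,|dz/dy|\le k^{-1/2}$. Coordinates along curves are measured on lifts to $\mathbb R^3$.

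Let $g$ be a $C^1$ diffeomorphism with $\|Dg-Df_t\|\le1$ everywhere. If $|v_1|,|v_3|\le k^{-1/2}$, then
$$Dg\,(v_1,1,v_3)=\big(O(1),\ a\rho(y)+O(\sqrt k),\ O(1)\big).$$
So $g$ maps steep curves to steep curves, and the $y$-coordinate $Y(y)$ of the image satisfies
$$Y'(y)=(1+o(1))\,a\rho(y)\ge a/50, \tag{5}$$
uniformly in $g$ and in the curve.

**Lemma 2.** *Let $\varphi:\mathbb R/\mathbb Z\to\mathbb R$ be continuous with $\int\varphi>0$. If $k$ is large enough, depending only on $\varphi$, then every such $g$ satisfies*
$$\liminf_{n\to\infty}\frac1n\sum_{j<n}\varphi\big(y(g^jp)\big)>0\quad\text{for almost every }p.$$

*Proof.* Choose $\varepsilon>0$ so small that $\omega=e^{-\varepsilon\varphi}$ has $\int\omega<1$, and fix $\theta$ with $\int\omega<\theta<1$. Put
$$W_n(p)=\prod_{j<n}\omega\big(y(g^jp)\big),\qquad K_n=\sup_\gamma\int_\gamma W_n\,dy ,$$
where $\gamma$ ranges over steep curves whose $y$-interval has length at most $1$. Thus $K_0=1$. We claim that $K_{n+1}\le\theta K_n$.

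Cut the $y$-interval of $\gamma$ into intervals $I_1,\dots,I_N$, so that $Y$ increases by exactly $1$ on each $I_i$ with $i<N$, and by at most $1$ on $I_N$. By (5) they have length $O(1/k)$. By (5) and uniform continuity, $\omega/Y'$ is constant on each of them up to a factor $1+o(1)$. Hence, for $i<N$,
$$\max_{I_i}\frac\omega{Y'}\le(1+o(1))\int_{I_i}\frac\omega{Y'}\,dY=(1+o(1))\int_{I_i}\omega\,dy .$$
On $I_N$ the maximum is $O(1/k)$. The image of each piece is one of the curves allowed in the definition of $K_n$, so
$$\int_\gamma W_{n+1}\,dy=\sum_i\int_{I_i}\frac\omega{Y'}\,(W_n\circ g)\,dY\le K_n\sum_i\max_{I_i}\frac\omega{Y'}\le\Big(\int\omega+o(1)\Big)K_n .$$
This proves the claim for large $k$.

Segments parallel to the $y$-axis are steep, so Fubini's theorem on the unit cube gives $\int W_n\,dm\le\theta^n$. Thus $\sum_n\theta^{-n/2}W_n$ is integrable, and for almost every $p$ the sequence $\theta^{-n/2}W_n(p)$ is bounded. Taking logarithms, the lower limit in the statement is at least $|\log\theta|/(2\varepsilon)$. ∎

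**Proof of part 1.** Take $t=\frac{24}{25}$ and $\varphi=\varphi_t-\frac1{10}$. By (4), $\int\varphi>0$. Fix $k$ so large that Lemma 2 applies to $\varphi$ and that, by Lemma 1, $\log r>\varphi(y)$ everywhere.

Let $g$ be sufficiently $C^1$ close to $f_t$. Then $g$ is homotopic to $A$ and absolutely partially hyperbolic. Its centre bundle is spanned by a continuous field $e_g$ that has first coordinate $1$ and is uniformly close to $(1,r,0)$. So $Dg\,e_g=r_g\cdot(e_g\circ g)$ with $r_g$ uniformly close to $r$, and $\log r_g>\varphi(y)$ everywhere. By Lemma 2,
$$\lambda^c_g(p)=\liminf_{n\to\infty}\frac1n\sum_{j<n}\log r_g(g^jp)>0$$
for almost every $p$. ∎

## 4. Zero exponent

Call the planes $z=\text{const}$ *horizontal*. The map $F$ sends horizontal planes to horizontal planes and multiplies their area by $b$.

### 4.1. The centre leaves are not compact

By Lemma 1, the curves tangent to $E^c$ in $\mathbb R^3$ are the solutions of $dy/dx=r$ in horizontal planes. Since $r$ is continuous and bounded, solutions exist for all $x$.

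They are also unique. Otherwise two centre arcs from one point would end at points $q\ne q'$ that differ only in their $y$-coordinate. Along centre arcs $F$ multiplies $dx$ by $r\le20$, so $|F^nq-F^nq'|\le C\,20^n$ for some $C$. But the segment $[q,q']$ is steep, so (5) gives $|F^nq-F^nq'|\ge(a/50)^n|q-q'|$. For large $k$ this is a contradiction.

Thus $(1,r,0)$ generates a continuous flow without fixed points, whose orbits form the centre foliation. A compact orbit in $\mathbb T^3$ is periodic, and would give a nonzero vector in $\Gamma\cap\{z=0\}$. The span of $\Gamma\cap\{z=0\}$ would then be a rational $A$-invariant subspace of dimension $1$ or $2$. This is impossible: $Q(\pm1)\ne0$, so $Q$ is irreducible over $\mathbb Q$.

### 4.2. The choice of parameter

**Lemma 3.** *For large $k$ and every $t\in[\frac45,\frac{24}{25}]$, the set $\{\lambda^c_{f_t}>0\}$ has volume $0$ or $1$.*

**Proof of part 2.** By Birkhoff's theorem and Lemma 1,
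$$\int\lambda^c_{f_t}\,dm=\int\log r_t\,dm=\int_0^1\varphi_t+O(1/k),$$
and the left-hand side is continuous in $t$. By (4), for large $k$ it vanishes at some $t\in(\frac45,\frac{24}{25})$. For this $t$ the exponent cannot be positive almost everywhere, so Lemma 3 gives $\lambda^c_{f_t}\le0$ almost everywhere. Since its integral is zero, it vanishes almost everywhere. By §4.1, no centre leaf is compact. ∎

### 4.3. Proof of Lemma 3

The lemma follows at once from [HU] or [GS]. We prove it directly, so that neither is needed.

Let $P^+$ and $P^-$ be the sets where the forward and backward Birkhoff averages of $\log r$, respectively, have positive lower limit. We use the same names for their lifts to $\mathbb R^3$. Both sets are invariant, $P^+=\{\lambda^c_f>0\}$, and $P^+=P^-$ up to a null set by Birkhoff's theorem. A point forward asymptotic to a point of $P^+$ lies in $P^+$. The same holds for $P^-$ in backward time.

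Assume that $m(P^+)>0$. We find a horizontal open set that is almost contained in $P^+$, enlarge it to a definite size, and thicken it to a slab that almost every orbit visits.

Put $\delta=\frac1{40}$, and give horizontal vectors the norm $\|(v_1,v_2)\|=\max(|v_1|,\delta|v_2|)$. Let $R(q,\sigma)$ be the closed ball of radius $\sigma$ about $q$ in its horizontal plane. By (3), the norm of $DF^{-1}$ on horizontal vectors at $(x,y,z)$ is at most
$$\max\Big(\frac{a\rho(x)}b+\frac1{\delta b},\ \delta\Big)=\frac43\rho(x)+O(1/k).$$
Hence $F^{-1}$ is $3$-Lipschitz on each horizontal plane. If $\operatorname{dist}(x,\mathbb Z)\le4\delta$, then $\rho(x)\le1-\frac45\cos\frac\pi5<\frac9{25}$, and the bound is less than $\frac12$. Therefore
$$F^{-1}R(q,\sigma)\subset R(F^{-1}q,\sigma/2)\qquad\text{if }\operatorname{dist}(x(q),\mathbb Z)\le\delta\text{ and }\sigma\le3\delta. \tag{6}$$

**Step 1. Some horizontal plane contains a nonempty open set $U$, almost all of which lies in $P^+$.**

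By Fubini's theorem, some horizontal plane meets $P^-$ and meets $P^-\setminus P^+$ in a set of zero area. Let $U$ be its intersection with $P^-$. We show that $U$ is open in the plane.

In this step only, measure the horizontal vector $c_1(1,r,0)+c_2(u,1,0)$ by $|c_1|+|c_2|$. In this norm, which is uniformly equivalent to the Euclidean one, $DF^{-1}$ has norm $1/r(F^{-1}q)$ on horizontal vectors at $q$. Given $p\in U$, choose $\varepsilon>0$ such that
$$L_n=\prod_{j=1}^n\frac{e^\varepsilon}{r(F^{-j}p)}\longrightarrow0 .$$
By uniform continuity there is $\eta>0$ such that $F^{-1}$ multiplies the length of a horizontal curve of length at most $\eta$, starting at any point $q$, by at most $e^\varepsilon/r(F^{-1}q)$.

By induction, a horizontal curve from $p$ of length $\ell\le\eta/\max_{n\ge0}L_n$ has $n$-th preimage of length at most $L_n\ell$. Its points are backward asymptotic to $p$, so they lie in $U$.

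**Step 2. Some iterate of $U$ contains a ball $R(q,3\delta)$ with $\operatorname{dist}(x(q),\mathbb Z)\le\delta$.**

Call a steep curve *marked* if its $y$-interval is $[i-\delta,i+\delta]$ for some $i\in\mathbb Z$. The set $U$ contains a steep segment, so by (5) some iterate $U'$ of $U$ contains a marked curve. Also by (5), the image of a marked curve contains a marked curve.

A nested intersection now gives $p\in U'$ such that $x(F^{j+1}p)=y(F^jp)$ is within $\delta$ of $\mathbb Z$ for all $j\ge0$. By (6),
$$F^{-n}R(F^np,3\delta)\subset R(p,3\delta/2^n)\subset U'$$
for large $n$. Take $q=F^np$. By invariance, almost every point of $R(q,3\delta)$ lies in $P^+$.

**Step 3. Almost every point of the slab $S=\{\operatorname{dist}(x,\mathbb Z)\le\delta\}\subset\mathbb T^3$ lies in $P^+$.**

We construct the stable holonomy between horizontal planes. Let $T_s$ be the translation by $(0,0,s)$, and put
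$$H_{s,n}=F^{-n}\circ T_{s/b^n}\circ F^n .$$
This map sends the plane at height $z$ to the plane at height $z+s$, preserves area, and has inverse $H_{-s,n}$. By (3),
$$F^{-1}\circ T_{s/b}\circ F=T_s+(s/b,0,0).$$
Apply this with $s/b^n$ in place of $s$. Since $F^{-n}$ is $3^n$-Lipschitz on horizontal planes, we get
$$\|H_{s,n+1}-H_{s,n}\|\le3^n|s|/b^{n+1}.$$
So $H_{s,n}$ converges uniformly to a homeomorphism $H_s$, with inverse $H_{-s}$, and
$$\|H_s-T_s\|\le\frac{|s|}{b-3}\le\delta|s| .$$
The limit still preserves area between planes, as one sees by integrating compactly supported continuous functions. Moreover $F^n\circ H_s=H_{s/b^n}\circ F^n$. Hence $H_s(p)$ is forward asymptotic to $p$ for every $p$, and $H_s(P^+)=P^+$.

For $0\le s\le1$, the map $H_{-s}$ sends $T_sR(q,2\delta)$ into $R(q,3\delta)$. So almost every point of $T_sR(q,2\delta)$ lies in $P^+$. By Fubini's theorem, the same is true of the box
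$$|x-x(q)|\le2\delta,\qquad|y-y(q)|\le2,\qquad0\le z-z(q)\le1,$$
whose projection to $\mathbb T^3$ contains $S$.

**Conclusion.** Apply Lemma 2 to a fixed continuous function $\varphi\ge0$ with positive integral, supported in $[-\delta,\delta]$ modulo $1$. Since $x\circ f=y$, it shows that almost every orbit enters $S$. Almost every orbit also avoids the null set $S\setminus P^+$. As $P^+$ is invariant, $m(P^+)=1$. ∎

Lemma 2 was used for only two functions, both independent of $k$. So every sufficiently large $k$ gives both parts of the Theorem.
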